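\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\simil}{\mathrm{sim}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bQ}{\overline{\Q}}
\newcommand{\bQp}{\overline{\Q}_p}
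\newcommand{\bQl}{\overline{\Q}_\ell}
\newcommand{\bZp}{\overline{\Z}_p}
\newcommand{\bFp}{\overline{\F}_p}
\newcommand{\Fav}{F^{\mathrm{avoid}}}
\newcommand{\tpi}{\tilde{\pi}}

\title[Potential automorphy for $\GSpin_{2n+1}$]{A short proof of potential automorphy for $\GSpin_{2n+1}$-valued Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of the theorems of Patrikis and Tang on $\GSpin_{2n+1}$-valued Galois representations of totally real fields. The mod $p$ potential automorphy theorem is proved by finding the given representation in a fibre of the Dwork family. No deformation ring is studied, and the result holds for every odd prime and every odd representation. Compatible systems are obtained by gluing over two linearly disjoint fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $F^+$ be a totally real field, and fix an isomorphism $\iota\colon\CC\to\bQp$. The Langlands correspondence for $\GSp_{2n}$ should match algebraic automorphic representations with geometric representations of $\Gamma_{F^+}=\mathrm{Gal}(\overline{F^+}/F^+)$ valued in $\GSpin_{2n+1}$. Kret and Shin (\cite{ks}) attach a Galois representation $r_{\tpi,\iota}$ to each cuspidal automorphic representation $\tpi$ of $\GSp_{2n}(\A_{F^+})$ that satisfies two conditions:
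\begin{itemize}
\item (St): some finite component of $\tpi$ is a twist of the Steinberg representation.
\item (L-coh): $\tpi_\infty|\simil|^{-n(n+1)/4}$ is cohomological for an irreducible algebraic representation $\xi$.
\end{itemize}
Patrikis and Tang (\cite{pt}) proved three theorems in the opposite direction, and the purpose of this paper is to give simpler proofs of them. We write $P\colon\GSpin_{2n+1}\to\SO_{2n+1}$ for the projection, $\std$ for its composite with the inclusion in $\GL_{2n+1}$, and $N$ for the Clifford norm. The remaining terminology is in \S\ref{sec:notation}.

\begin{thm}\label{modp}
Let $p$ be an odd prime, and let $\bar r\colon\Gamma_{F^+}\to\GSpin_{2n+1}(\bFp)$ be continuous and odd. There are a totally real Galois extension $L^+/F^+$, linearly disjoint from any given finite extension, and a cuspidal automorphic representation $\tpi$ of $\GSp_{2n}(\A_{L^+})$ satisfying (St) and (L-coh), such that a conjugate of $r_{\tpi,\iota}$ is integral and has reduction $\bar r|_{\Gamma_{L^+}}$.
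\end{thm}

This contains \cite[Theorem 1.1]{pt}, which also assumes that $p\geq 2n+4$ and that $\std(\bar r)$ is irreducible over $F^+(\mu_p)$. Most of the work in \cite{pt} goes into lifting $\bar r$ by the Khare--Wintenberger method. That requires explicit local lifts, potentially semistable deformation rings, a comparison of global deformation rings for three groups, a finiteness theorem, and the dimension bound of \cite{bg}. A further argument shows that the lift is Steinberg somewhere.

Since the field may be enlarged, all of this can be bypassed. We write down one family of orthogonal motives of rank $2n+1$, whose mod $p$ monodromy group contains the image of $P(\bar r)$. By Moret-Bailly's theorem some totally real fibre lifts $P(\bar r)$, and this fibre is Steinberg at the good primes where its parameter has a pole. It belongs to a compatible system, so it is potentially automorphic by \cite{blggt}, with no condition at $p$.

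This use of the Dwork family goes back to Harris, Shepherd-Barron and Taylor (\cite{hsbt}). Our closest model is the symplectic family of \cite[\S 4]{blght}, used in \cite[Theorem 3.1.2]{blggt}. From it we take the descent to a real cyclotomic field by a permutation of coordinates, and the idea of identifying the mod $p$ monodromy from its local generators. Summands of odd rank that are not self-dual were used over CM fields by Barnet-Lamb (\cite{bl}) and Qian (\cite{qian}); see also \cite{acampo}.

\begin{thm}\label{padic}
Let $r\colon\Gamma_{F^+}\to\GSpin_{2n+1}(\bZp)$ be continuous, unramified almost everywhere, and Hodge--Tate above $p$. Suppose that:
\begin{itemize}
\item $p>2(2n+1)$, and $\bar r$ is odd.
\item $P(r)$ is Steinberg at a finite place $v_{\mathrm{St}}$.
\item For some CM quadratic extension $F/F^+$ with $\zeta_p\notin F$, and some character $\mu$ of $\Gamma_{F^+}$, the representation $\std(\bar r)|_{\Gamma_{F(\zeta_p)}}$ is irreducible, $(\std(r)|_{\Gamma_F},\mu)$ is polarized, and its prolongation is globally realizable at each $v\mid p$, in the sense of \cite{ceg}.
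\end{itemize}
Then $r|_{\Gamma_{L^+}}\cong r_{\tpi,\iota}$ for a totally real Galois extension $L^+/F^+$ and a cuspidal automorphic representation $\tpi$ of $\GSp_{2n}(\A_{L^+})$ satisfying (St) and (L-coh).
\end{thm}

Here we follow the outline of \cite{pt}: apply \cite{ceg}, descend to $\Sp_{2n}$ by \cite{arthur}, extend to $\GSp_{2n}$, and twist. We shorten it by making no attempt to match weights or central characters with $r$ before the last step.

\begin{thm}\label{compatible}
Let $r$ be as in Theorem \ref{padic}. For every prime $\ell$ and every isomorphism $\iota_\ell\colon\CC\to\bQl$ there is a continuous $r_{\iota_\ell}\colon\Gamma_{F^+}\to\GSpin_{2n+1}(\bQl)$ with the following properties.
\begin{itemize}
\item At almost all $v$ it is unramified, and $\iota_\ell^{-1}r_{\iota_\ell}(\mathrm{Fr}_v)^{\mathrm{ss}}$ is conjugate to $\iota^{-1}r(\mathrm{Fr}_v)^{\mathrm{ss}}$.
\item It is de Rham above $\ell$. For each $y\colon F^+\to\CC$, its Hodge--Tate cocharacter at $\iota_\ell y$ and that of $r$ at $\iota y$ define the same conjugacy class of cocharacters of $\GSpin_{2n+1}(\CC)$.
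\end{itemize}
\end{thm}

The proof in \cite{pt} treats three possible monodromy groups separately. In the main case it applies Brauer induction to the spin representation, and then recovers the $\GSpin$ structure by theorems of Larsen and Pink. We instead apply Theorem \ref{padic} over two linearly disjoint fields and glue the resulting $\ell$-adic representations. The argument is uniform and takes less than a page. It is in the spirit of the patching lemma of Blasius--Ramakrishnan and Harris--Taylor (see \cite{sorensen}).

\begin{rmk}
The statements of \cite[Theorems 1.2, 1.3]{pt} assume that $N(r)$ is geometric, where we assume that $r$ is Hodge--Tate. The proof there deduces that $r$ is geometric, but this does not follow. Let $\eta\colon\Gamma_{F^+}\to 1+p\Z_p$ be the square root of the pro-$p$ part of the cyclotomic character. If $r$ satisfies the hypotheses of \cite{pt}, so does $r\otimes\eta$, and at most one of the two is Hodge--Tate. The conclusion of Theorem \ref{padic} forces $r$ to be Hodge--Tate, and that of Theorem \ref{compatible} presupposes it. So our versions cover every case in which those of \cite{pt} can hold.
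\end{rmk}

Our automorphic inputs are those of \cite{pt}, chiefly \cite{arthur}, \cite{blggt}, \cite{ceg} and \cite{ks}. We use no result of \cite{pt}. We do not recover its auxiliary Theorem 3.4, which produces lifts with prescribed local components without changing the field.

\section{Notation and Conventions}\label{sec:notation}

Throughout, $p$ is odd, $n\geq1$ and $m=2n+1$. Field extensions are finite and representations are continuous. The groups $\Or_m$ and $\SO_m$ are defined by the form $\sum x_i^2$, and a subgroup is \emph{irreducible} if it acts absolutely irreducibly in dimension $m$. Since $m$ is odd, the group of orthogonal similitudes is $\mathbb{G}_m\times\SO_m$. Over an algebraically closed field, Schur's lemma therefore gives two facts that we use freely. An irreducible subgroup of $\SO_m$ has trivial centralizer in $\SO_m$. An element of $\GL_m$ that conjugates an irreducible subgroup of $\Or_m$ into $\Or_m$ is a scalar times an element of $\SO_m$.

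For a finite field $k$ of characteristic $p$, let $\Omega_m(k)\subset\SO_m(k)$ be the kernel of the spinor norm. It has index two, and $\SO_m(k)\subset\Omega_m(k')$ when $[k':k]$ is even.

A representation $\Gamma_{F^+}\to\SO_m(\bFp)$ is \emph{odd} if every complex conjugation has eigenspaces of dimensions $n$ and $n+1$, that is, maps to a Chevalley involution. We call $\bar r$ odd if $P(\bar r)$ is. An $m$-dimensional $\ell$-adic representation $s$ is \emph{Steinberg} at a finite place $v$ if the monodromy operator of its Weil--Deligne representation at $v$ has one Jordan block. The Frobenius semisimplification is then the Steinberg parameter twisted by a character $\alpha$. If $s$ is $\SO_m$-valued, then $\alpha^2=\alpha^m=1$, so $\alpha=1$.

Over a totally real or CM field, an $m$-dimensional representation $s$ is \emph{automorphic} if it is attached to a regular algebraic, polarizable, cuspidal automorphic representation $\Pi$ of $\GL_m$. Such an $s$ is pure, and de Rham with distinct Hodge--Tate weights. We normalize $\Pi$ so that the Frobenius semisimple Weil--Deligne representation of $s$ at each finite $v$ is the Langlands parameter of $\Pi_v$ (\cite[\S 2.1]{blggt}, \cite{ca1}, \cite{ca2}). Weakly compatible systems are as in \cite[\S 5.1]{blggt}.

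\begin{thm}[{\cite[Theorem A]{ks}}]\label{KS}
Let $\tpi$ satisfy (St) and (L-coh). For each $\iota_\ell$ there is a $\GSpin_m(\bQl)$-valued representation $r_{\tpi,\iota_\ell}$, unique up to conjugacy, that matches the Satake parameters of $\tpi$ almost everywhere. It is de Rham, and its Hodge--Tate cocharacter at $\iota_\ell y$ is determined by $\xi_y$, independently of $\iota_\ell$. The Zariski closure of the image of $P(r_{\tpi,\iota_\ell})$ is connected and irreducible.
\end{thm}

For $n=1$ this is the classical theory of Hilbert modular forms. Twisting $\tpi$ by $\chi\circ\simil$, for an algebraic Hecke character $\chi$, preserves (St) and (L-coh). By uniqueness it twists $r_{\tpi,\iota}$ by the corresponding Galois character, viewed in the centre $\ker P=\mathbb{G}_m$.

\begin{thm}[{\cite[Theorem 5.4.1, Lemma 2.2.2]{blggt}}]\label{BLGGT}
Let $K^+$ be totally real.
\begin{enumerate}
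\item Suppose $K^+/F^+$ is Galois. A weakly compatible system of irreducible $\SO_m$-valued representations of $\Gamma_{K^+}$ with distinct Hodge--Tate weights becomes automorphic over a totally real extension $L^+$. One can take $L^+$ Galois over $F^+$ and linearly disjoint over $K^+$ from a given extension.
\item Let $M/K^+$ be solvable and Galois, with $M$ totally real or CM. If $s\colon\Gamma_{K^+}\to\SO_m(\bQp)$ has irreducible and automorphic restriction to $\Gamma_M$, then $s$ is automorphic.
\end{enumerate}
\end{thm}

Irreducibility will come from a standard weight argument (compare \cite{ty}).

\begin{lem}\label{irred}
Let $K$ be a number field. Let $s\colon\Gamma_K\to\GL_m(\bQl)$ be de Rham, unramified and pure of weight $0$ at almost all places, and Steinberg at some $v$. Then $s$ is irreducible on every open subgroup.
\end{lem}

\begin{proof}
The hypotheses survive restriction, so it suffices to treat $\Gamma_K$. Let $s'\subset s$ have dimension $a>0$. The character $\psi=(\det s')^m(\det s)^{-a}$ is de Rham of weight $0$, so it comes from a unitary Hecke character. At $v$, the only Weil--Deligne subrepresentations are the kernels of the powers of the monodromy operator. A geometric Frobenius acts on their successive quotients by $\beta,\beta q_v,\dots,\beta q_v^{m-1}$, for some $\beta$. It therefore acts on the Weil--Deligne representation of $\psi$ by $q_v^{am(a-m)/2}$. Hence $a=m$.
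\end{proof}

\section{A potential lifting theorem}\label{sec:lifting}

This section uses no automorphic forms. Its goal is the following result.

\begin{thm}\label{lifting}
Let $\bar s\colon\Gamma_{F^+}\to\SO_m(\bFp)$ be odd, and let $\Fav/F^+$ be Galois. There are a totally real Galois extension $K^+/F^+$, linearly disjoint from $\Fav$, and a lift $s\colon\Gamma_{K^+}\to\SO_m(\bZp)$ of $\bar s|_{\Gamma_{K^+}}$ such that:
\begin{itemize}
\item $s$ is Steinberg at some finite place.
\item $s$ belongs to a weakly compatible system of irreducible $\SO_m$-valued representations, with Hodge--Tate weights $-n,\dots,n$ at every embedding.
\end{itemize}
\end{thm}

We first define the family. Let $d>m+1$ be even and prime to $p$. Put $E=\Q(\zeta_d)$, with maximal real subfield $E^+$. Over $U=\mathbb{A}^1\setminus\mu_d$ we have the smooth projective hypersurfaces
\[
Y_t\colon\quad x_1^d+\dots+x_d^d=d\,t\,x_1\cdots x_d .
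\]
The group $H=\{(h_i)\in\mu_d^d:\prod h_i=1\}$ acts on them over $E$. Put
\[
A=\{\pm1,\dots,\pm n,\,d/2\}\subset\Z/d\Z .
\]
Let $(b_1,\dots,b_d)$ list each class outside $A$ once, followed by $m$ more zeros. Then $\sum b_i=d/2-d/2=0$. Let $\chi$ be the character $h\mapsto\prod h_i^{b_i}$ of $H$. For an embedding $\lambda\colon E\to\bQl$, let $V_\lambda$ be the $\chi$-eigenspace in $H^{d-2}(Y_{\bar t},\bQl)(\frac{d-2}{2})$, where $\bar t$ is a geometric base point of $U$. We quote two facts from \cite[Lemma 3.1, Theorem 5.3]{katz}; for the local monodromy of hypergeometric sheaves see \cite[Theorem 8.4.2]{esde}.
\begin{itemize}
\item (K1) $V_\lambda$ has dimension $m$. Before the Tate twist, its Hodge degrees are the integers $-1+\frac1d\sum_i[b_i+a]$ for $a\in A$. Here $[x]$ is the representative of $x$ in $[0,d)$.
\item (K2) Over $U_{\bQ}\setminus\{0\}$, the local system $V_\lambda$ is the pullback under $t\mapsto t^d$ of a hypergeometric local system on $\mathbb{P}^1\setminus\{0,1,\infty\}$. The local monodromies of the latter satisfy $g_0g_1g_\infty=1$. The eigenvalues of $g_0$ are the $\zeta_d^a$ for $a\in A$, the rank of $g_1-1$ is one, and $g_\infty$ is unipotent.
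\end{itemize}
In particular $\det g_1=-1$, so $g_1$ is a reflection. As in \cite[\S 3]{bh}, we deduce:
\begin{equation}\label{star}
\text{the $g_i$ generate an irreducible group, and $g_\infty$ has one Jordan block.}
\end{equation}
Indeed, given a proper nonzero invariant subspace, $g_1$ is trivial on it or on the quotient. There $g_0=g_\infty^{-1}$ would be unipotent, whereas $1$ is not an eigenvalue of $g_0$. For the same reason $\ker(g_\infty-1)$ meets the hyperplane $\ker(g_1-1)$ in zero. Since $p\nmid d$, this argument works equally well modulo $p$.

As $A=-A$, there is an involution $\sigma$ permuting the coordinates with $b_{\sigma(i)}=-b_i$. It is defined over $\Q$, and it exchanges the eigenspaces for $\chi$ and $\chi^{-1}$. So does any $g\in\pi_1(U_{E^+})$ that is nontrivial on $E$, because $g$ inverts $H$. Let such $g$ act on $V_\lambda$ by $\sigma g$, and let the others act as usual. This is a representation $\rho_\lambda$ of $\pi_1(U_{E^+})$. It preserves the perfect pairing $(x,y)\mapsto x\cup\sigma y$, which is symmetric because $d$ is even. We obtain
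\[
w_\lambda=\rho_\lambda\otimes\det\rho_\lambda\colon\ \pi_1(U_{E^+})\to\SO_m(\bQl).
\]
For a field $K\supset E^+$ and $t\in U(K)$, write $w_{\lambda,t}$ for its pullback to $\Gamma_K$.

\begin{lem}\label{fibres}
If $K$ is a number field, the semisimplifications of the $w_{\lambda,t}$ form a weakly compatible system, pure of weight $0$, with Hodge--Tate weights $-n,\dots,n$. If $v\nmid d\ell$ and $v(t)<0$, then $w_{\lambda,t}$ is Steinberg at $v$.
\end{lem}

\begin{proof}
Twisting $Y_t$ by $\sigma$ along $KE/K$ gives a smooth projective hypersurface over $K$. The representation $\rho_{\lambda,t}$ is cut out of its Tate-twisted middle cohomology by a Galois-invariant idempotent of $E[H]$. Compatibility and purity follow from the Lefschetz formula, the Weil conjectures and the $p$-adic comparison theorems.

The Hodge--Tate weights are given by (K1), with $A$ and the $b_i$ multiplied by a unit that depends on the embedding. The resulting set $A$ is still symmetric. If $0<a_1<\dots<a_m<d$ represent it, then $\sum a_i=md/2$, and
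\[
\sum_{i=1}^d[b_i+a_j]=\binom d2+ma_j-\sum_{i=1}^m[a_j-a_i]=\binom d2+\frac{md}{2}-(m-j)d .
\]
After the Tate twist, the $j$th Hodge degree is thus $j-n-1$.

For the last claim, put $z=1/t$ and let $W$ be the Witt vectors of an algebraic closure of the residue field at $v$. The family has good reduction at $v$, so $V_\lambda$ is lisse on $\operatorname{Spec}W[[z]][1/z]$. By Abhyankar's lemma, the fundamental group of this scheme is the tame procyclic group generated by the loop around $z=0$. When $v(t)<0$, the inertia group at $v$ maps to it by $-v(t)$ times the tame character, so with open image. The loop acts by $g_\infty^d$, which has one Jordan block by \eqref{star}.
\end{proof}

Now fix $\lambda\colon E\to\bQp$ and drop it from the notation. We need the following case of the classification of reflection groups by Zalesski\u{\i} and Sere\v{z}kin (\cite{zs}).\footnote{Their list covers all irreducible finite subgroups of $\GL_m(\bFp)$, $m\geq3$, generated by reflections of order two. Apart from the orthogonal groups and finitely many others, it consists of linear and unitary groups, which contain transvections, and of monomial groups containing $\diag(x,x,x^{-2},1,\dots,1)$ with $x^2\neq1$. No element of either kind is conjugate into $\Or_m$.}
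\begin{itemize}
\item (ZS) An irreducible finite subgroup of $\Or_m(\bFp)$ that is generated by reflections, and whose order is large enough in terms of $m$ and $p$, is conjugate to a group between $\Omega_m(k')$ and $\Or_m(k')$ for some finite field $k'$.
\end{itemize}

\begin{lem}\label{monodromy}
Let $k\subset\bFp$ be a finite field. Suppose that $d$ is large, and that the order of $p$ modulo $d$ is divisible by $2\,m!\,[k:\F_p]$. After conjugation, $w$ takes values in $\SO_m(\bZp)$, and the group $G=\bar w(\pi_1(U_{\bQ}))$ has the following properties.
\begin{enumerate}
\item $G$ contains $\SO_m(k)$, and $\bar w(\pi_1(U_{E^+}))=G$.
\item For any embedding $E^+\to\R$ and any real $t>1$, the image of complex conjugation under $\bar w_t$ is $G$-conjugate to every involution in $\SO_m(k)$ with eigenspaces of dimensions $n$ and $n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a lattice stable under the $g_i$, and let $R$ be the image of $\pi_1(U_{\bQ})$ on its reduction. The loops around the points of $\mu_d$ generate this fundamental group, so $R$ is generated by reflections. It contains $\bar g_1$ and $u=\bar g_\infty^{\,d}$. Since $\bar g_\infty$ has $p$-power order, it is a power of $u$. Hence $R=\langle\bar g_0,\bar g_1,\bar g_\infty\rangle$, which is irreducible by \eqref{star}. The lattice is therefore unique up to scaling. So it is stable under $\pi_1(U_{E^+})$ and may be taken self-dual, and $w$ takes values in $\SO_m(\bZp)$.

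The element $\bar g_0\in R$ has order $d$. By (ZS) we may assume $\Omega_m(k')\subset R\subset\Or_m(k')$, and then $\Omega_m(k')\subset G\subset\SO_m(k')$. The eigenvalue $\bar\zeta_d$ of $\bar g_0$ has degree at most $m$ over $k'$. So the order of $p$ modulo $d$ divides $m!\,[k':\F_p]$, and $k'$ is an extension of $k$ of even degree. In particular $\SO_m(k)\subset\Omega_m(k')$.

Suppose that $g\in\SO_m(\bFp)$ normalizes $G$, and that $gug^{-1}=u^a$ for an integer $a$ prime to $p$. We claim that $g\in\Omega_m(k')$, with eigenvalues $a^n,\dots,a^{-n}$. The $k'$-span of $G$ is $M_m(k')$. By Skolem--Noether, $g=xh$ with $x$ scalar and $h\in\GL_m(k')$. Both $x^2$ and $x^m$ lie in $k'$, so $g\in\SO_m(k')$. Next, $g$ preserves the flag of kernels of the powers of $u-1$, whose stabilizer is a Borel subgroup of $\SO_m$ over $k'$. Its eigenvalues on successive steps of the flag have ratio $a$, so its image in the torus is $\diag(a^n,\dots,a^{-n})$. As $a$ is a square in $k'$, the element $g$ is a square times a unipotent element of $\SO_m(k')$. This proves the claim.

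The point $\infty$ is rational, so $\pi_1(U_{E^+})$ is generated by $\pi_1(U_{\bQ})$ and a decomposition group at $\infty$. The image of the latter normalizes $\langle u\rangle$, and the claim gives (1).

In (2), complex conjugation reverses the circle of radius $t$, which is a loop around $\infty$. By the claim with $a=-1$, its image is an involution in $\Omega_m(k')$ with eigenspaces of dimensions $n$ and $n+1$. All such involutions are conjugate in $\Omega_m(k')$. Indeed, the $(-1)$-eigenspace $V_-$ has whichever of these dimensions is even, and its determinant is the spinor norm, hence a square. Witt's theorem gives a conjugating element in $\Or_m(k')$. Multiplying it by $\pm1$ and by an element of $\SO(V_-)$ makes its determinant and spinor norm trivial.
\end{proof}

We use Moret-Bailly's theorem (\cite{mb}) in the form of \cite[Proposition 3.1.1]{blggt}.
\begin{itemize}
\item (MB) Let $F_1/F^+$ be Galois, and let $X/F_1$ be a smooth geometrically connected variety. Let $S$ be the set of places of $F_1$ above a finite set of places of $F^+$, and let $X_v\subset X(F_{1,v})$ be nonempty and open for $v\in S$. Then there are an extension $K/F_1$ in which $S$ splits completely, and a point of $X(K)$ lying in $X_v$ at all places above each $v\in S$. One can take $K$ Galois over $F^+$ and linearly disjoint over $F_1$ from a given extension.
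\end{itemize}

\begin{proof}[Proof of Theorem \ref{lifting}]
Let $\bar s$ take values in $\SO_m(k)$, with $k$ finite. By Zsigmondy's theorem there are arbitrarily large primes $q$ modulo which the order of $p$ is divisible by $2\,m!\,[k:\F_p]$. Take $d=2q$ with $q$ so large that Lemma \ref{monodromy} applies and $q$ is unramified in $\Fav$. Then $F_1=F^+E^+$ is totally real. It is totally ramified over $F^+$ above $q$, so it is linearly disjoint from $\Fav$.

By Lemma \ref{monodromy}(1), the group $\pi_1(U_{F_1})$ acts on the set $G$ by
\[
\gamma\cdot x=\bar w(\gamma)\,x\,\bar s(\gamma)^{-1}.
\]
Let $X\to U_{F_1}$ be the corresponding finite \'etale cover. It is geometrically connected, since $\pi_1(U_{\bQ})$ acts transitively. A point $t\in U(K)$ lifts to $X(K)$ exactly when $\bar w_t$ is $G$-conjugate to $\bar s|_{\Gamma_K}$.

By Lemma \ref{monodromy}(2) and oddness, $X$ has points at every real place of $F_1$. Next choose a point above $\infty$ on the smooth completion of $X$, and two rational primes not dividing $dp$ that split completely in its residue field. At each place $v$ of $F_1$ above these primes, the open subset of $X(F_{1,v})$ where $v(t)<0$ is nonempty.

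Apply (MB) to the real places and these places, avoiding $F_1\Fav$. We obtain a totally real field $K^+$ as required, and a point $t\in U(K^+)$ such that a conjugate $s$ of $w_t$ lifts $\bar s|_{\Gamma_{K^+}}$. Since $t$ has poles in two residue characteristics, Lemma \ref{fibres} shows that every $w_{\lambda,t}$ is Steinberg somewhere. Each is then irreducible by Lemma \ref{irred}.
\end{proof}

\section{Potential automorphy in characteristic $p$ and in characteristic zero}\label{sec:automorphy}

Both potential automorphy theorems rest on one passage from $\GL_m$ to $\GSp_{2n}$.

\begin{prop}\label{transfer}
Let $L^+$ be totally real, and let $s\colon\Gamma_{L^+}\to\SO_m(\bQp)$ be automorphic and Steinberg at some place. Suppose that the sum of the positive Hodge--Tate weights of $s$ has the same parity at all embeddings $L^+\to\bQp$. Then $s=P(r_{\tpi,\iota})$ for a cuspidal automorphic representation $\tpi$ of $\GSp_{2n}(\A_{L^+})$ that satisfies (L-coh) and is a twist of the Steinberg representation wherever $s$ is Steinberg.
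\end{prop}

\begin{proof}
The cuspidal representation $\Pi$ attached to $s$ is self-dual with trivial central character. It is therefore a simple generic parameter for $\Sp_{2n}$, and every member of its global packet occurs in the discrete spectrum (\cite[Theorems 1.4.1, 1.5.1, 1.5.2]{arthur}). Let $\pi$ be one such member.

If $s$ is Steinberg at $v$, the local parameter has trivial centralizer. Its packet thus has one element, which is the Steinberg representation (\cite[Proposition 8.2]{ms}). At a real place $y$, let $h_1>\dots>h_n$ be the positive Hodge--Tate weights at $\iota y$. By \cite[Lemme 4.9]{clozel}, the parameter restricts on $\CC^\times$ to $1\oplus\bigoplus_i(z/\bar z)^{\pm h_i}$. So $\pi_y$ is a discrete series representation. It has nonzero cohomology with coefficients in the representation $\xi_y$ of $\Sp_{2n}$ of highest weight $(h_1-n,\dots,h_n-1)$ (\cite[II.5]{bw}). As $\pi_\infty$ is tempered, $\pi$ is cuspidal (\cite{wallach}).

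By the parity hypothesis there is an integer $e$ such that $-1$ acts on every $\xi_y$ by $(-1)^e$. Extend $\xi_y$ to $\GSp_{2n}$ by letting a scalar $z$ act by $z^{-e}$.

The identity component of the id\`ele class group of a totally real field is torsion-free (\cite[Chapter IX]{at}). Hence the compact group $\mu_2(\A_{L^+})/\mu_2(L^+)$ embeds in the group of components, and the central character of $\pi$ extends to a Hecke character $\omega$ of finite order. For any Hecke character extending its central character, $\pi$ occurs in the restriction of a cuspidal representation of $\GSp_{2n}(\A_{L^+})$ with that central character (\cite[Proposition 3.1.4]{patrikis}; see also \cite[Proposition A.1]{chenevier}). Let $\tpi_0$ be such a representation for the character $\omega|\cdot|^e$.

The identity component of $\GSp_{2n}(\R)$ is $\R_{>0}\times\Sp_{2n}(\R)$. The first factor acts trivially on $\tpi_{0,y}\otimes\xi_y$, and the restriction to the second has $\pi_y\otimes\xi_y$ as a summand. So $\tpi_0$ is $\xi$-cohomological, and $\tpi=\tpi_0|\simil|^{n(n+1)/4}$ satisfies (L-coh).

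The Steinberg representation $\mathrm{St}$ of $\GSp_{2n}(L^+_v)$ restricts to that of $\Sp_{2n}(L^+_v)$. If $s$ is Steinberg at $v$, then $\mathrm{Hom}_{\Sp_{2n}(L^+_v)}(\mathrm{St},\tpi_v)$ is a nonzero finite-dimensional representation of the abelian group $\GSp_{2n}(L^+_v)/\Sp_{2n}(L^+_v)$. An eigenvector identifies $\tpi_v$ with a twist of $\mathrm{St}$.

Theorem \ref{KS} now applies. Almost everywhere, the Satake parameters of $\tpi$ project to those of $\pi$. By Chebotarev's theorem and irreducibility, $P(r_{\tpi,\iota})$ is conjugate to $s$.
\end{proof}

\subsection{The mod $p$ case}

\begin{proof}[Proof of Theorem \ref{modp}]
Apply Theorem \ref{lifting} to $P(\bar r)$, and then Theorem \ref{BLGGT}(1). This gives a field $L^+$ as required, and an automorphic lift $s\colon\Gamma_{L^+}\to\SO_m(\bZp)$ of $P(\bar r)|_{\Gamma_{L^+}}$. It is Steinberg somewhere and has Hodge--Tate weights $-n,\dots,n$ at every embedding. By Proposition \ref{transfer}, $s=P(r_{\tpi,\iota})$.

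The morphism $(P,N)\colon\GSpin_m\to\SO_m\times\mathbb{G}_m$ is finite, and $N(r_{\tpi,\iota})$ takes unit values, so $r_{\tpi,\iota}$ is integral. Its reduction has the same projection as $\bar r|_{\Gamma_{L^+}}$, so the two differ by a character $\Gamma_{L^+}\to\bFp^\times$. Twist $\tpi$ by the Teichm\"uller lift of this character.
\end{proof}

\subsection{The $p$-adic case}

We quote three results about $m$-dimensional representations over a CM field $F$, in the terminology of \cite{ceg}.
\begin{itemize}
\item (C1) Suppose $p>2(m+1)$ and $\zeta_p\notin F$. An odd polarized $p$-adic representation that is unramified almost everywhere, residually irreducible over $F(\zeta_p)$, and globally realizable above $p$ is potentially automorphic (\cite[Corollary 4.2.12]{ceg}).
\item (C2) A potentially automorphic polarized representation that is irreducible on open subgroups belongs to an odd, regular, polarized compatible system (\cite[proof of Theorem 5.5.1]{blggt}).
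\item (C3) If such a system is potentially automorphic, or equivalently weakly irreducible, then it is automorphic over a Galois CM extension $L/F$ linearly disjoint from a given extension, with $L^+/F^+$ split at a given finite set of places (\cite[Theorem 2.1.16]{ceg}).
\end{itemize}
The idea of using (C2) and (C3) to control the field is taken from \cite{pt}. Theorem \ref{padic} is the case $K^+=L^+$ of the next statement.

\begin{thm}\label{padicfine}
Let $r$ be as in Theorem \ref{padic}. There is a totally real Galois extension $L^+/F^+$, linearly disjoint from a given extension and split at a given finite set of places, with the following property. Whenever $F^+\subset K^+\subset L^+$ and $L^+/K^+$ is solvable, $r|_{\Gamma_{K^+}}\cong r_{\tpi,\iota}$ for a cuspidal automorphic representation $\tpi$ of $\GSp_{2n}(\A_{K^+})$ that satisfies (L-coh) and is a twist of the Steinberg representation above $v_{\mathrm{St}}$.
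\end{thm}

\begin{proof}
Put $s=P(r)$. The inequality $p>2(m+1)$ is part of the definition of global realizability (see \cite[\S 1.1]{ceg}), and the polarization is odd because $m$ is odd. So (C1) applies to $s|_{\Gamma_F}$. By Lemma \ref{irred}, $s$ is then irreducible on open subgroups. Let $L$ be given by (C2) and (C3). Applying Theorem \ref{BLGGT}(2) to $L/L^+$ and then to $L^+/K^+$, we see that $s|_{\Gamma_{K^+}}$ is automorphic.

A Hodge--Tate character comes from an algebraic Hecke character. As $F^+$ is totally real, $N(r)$ therefore has the same weight $h_0$ at all embeddings. If $h_1,\dots,h_n$ are the positive weights of $s$ at some embedding, then $(h_0+h_1+\dots+h_n)/2$ is a weight of $\spin(r)$, hence an integer. So the parity hypothesis of Proposition \ref{transfer} holds, and $s|_{\Gamma_{K^+}}=P(r_{\tpi,\iota})$.

It follows that $r|_{\Gamma_{K^+}}=r_{\tpi,\iota}\otimes\psi$ for a character $\psi$. This character occurs in $\spin(r)\otimes\spin(r_{\tpi,\iota})^\vee$, so it is Hodge--Tate. Twist $\tpi$ by the corresponding algebraic Hecke character.
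\end{proof}

\section{Gluing and Compatible Systems}\label{sec:compatible}

Fix $r$ and $\iota_\ell$ as in Theorem \ref{compatible}. For an extension $K/F^+$, call $r'\colon\Gamma_K\to\GSpin_m(\bQl)$ a \emph{companion} if, at almost all places $v$ of $K$, it is unramified and $\iota_\ell^{-1}r'(\mathrm{Fr}_v)^{\mathrm{ss}}$ is conjugate to $\iota^{-1}r(\mathrm{Fr}_v)^{\mathrm{ss}}$. The following lemma is the principle behind the uniqueness statement of \cite{ks}.

\begin{lem}\label{unique}
Let $r'$ and $r''$ be companions over $K$, and suppose that the Zariski closure $J$ of the image of $P(r')$ is connected and irreducible. Then $r'$ and $r''$ are conjugate. If they agree on an open subgroup, they are equal.
\end{lem}

\begin{proof}
By Chebotarev's theorem, $r'$ and $r''$ have the same trace in every algebraic representation. Using $\std$, we may assume $P(r')=P(r'')$, so that $r''=r'\otimes\psi$ for a character $\psi$. Using $N$, we get $\psi^2=1$. Suppose $\psi\neq1$. Then $\operatorname{tr}\spin(r')$ vanishes on the coset $\psi^{-1}(-1)$, whose image is dense in $J$ by connectedness. But $(\operatorname{tr}\spin)^2/N$ is a regular function on $\SO_m$ that is nonzero at the identity. So $\psi=1$.

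Open subgroups also have dense image in $J$. If $r'$ and $r''$ agree on one, the conjugating element projects to the centralizer of $J$, and so is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compatible}]
Apply Theorem \ref{padicfine} twice, to obtain linearly disjoint Galois extensions $L_1^+$ and $L_2^+$ of $F^+$. Put $\Gamma_i=\Gamma_{L_i^+}$ and $\Delta=\Gamma_1\cap\Gamma_2$. These subgroups are normal, and $\Gamma_{F^+}=\Gamma_1\Gamma_2$. Theorem \ref{KS} provides companions $r_i$ over $L_i^+$. They and their restrictions to open subgroups satisfy the hypothesis of Lemma \ref{unique}. After conjugating $r_2$, we may therefore assume that $r_1=r_2$ on $\Delta$.

Let $g\in\Gamma_1$. Since $r$ is defined on all of $\Gamma_{F^+}$, the map
\[
h\longmapsto r_1(g)^{-1}\,r_2(ghg^{-1})\,r_1(g)\qquad(h\in\Gamma_2)
\]
is a companion over $L_2^+$. It agrees with $r_2$ on $\Delta$, so it equals $r_2$. Hence
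\[
r_{\iota_\ell}(gh)=r_1(g)\,r_2(h)\qquad(g\in\Gamma_1,\ h\in\Gamma_2)
\]
is a well-defined continuous homomorphism on $\Gamma_{F^+}$, unramified almost everywhere. The assertions above $\ell$ can be checked over $L_1^+$, where they are part of Theorem \ref{KS}.

It remains to compare Frobenius classes. Let $F^+\subset K^+\subset L_1^+$ with $L_1^+/K^+$ cyclic. Theorems \ref{padicfine} and \ref{KS} give a companion $r_{K^+}$ over $K^+$, which we conjugate to agree with $r_{\iota_\ell}$ on $\Delta$. By Lemma \ref{unique}, it agrees with $r_1$ on $\Gamma_1$ and with $r_2$ on $\Gamma_{K^+}\cap\Gamma_2$. These two subgroups generate $\Gamma_{K^+}$. So $r_{\iota_\ell}|_{\Gamma_{K^+}}=r_{K^+}$ is a companion.

There are only finitely many such fields $K^+$. Every place $v$ of $F^+$ unramified in $L_1^+$ lies below a place of degree one in one of them, namely a decomposition field. The Frobenius classes therefore match at almost all $v$.
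\end{proof}

\end{document}
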